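\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Norm}{{\rm N}}

\begin{document}

\title[Iizuka's conjecture over real cyclotomic fields]{Iizuka's conjecture on consecutive quadratic extensions over real cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field containing $\cos(2\pi/n)$. We construct arbitrarily
long runs of quadratic extensions $k(\sqrt d),k(\sqrt{d+1}),\dots,k(\sqrt{d+m})$,
with $d$ integral, whose relative class groups all contain an element of order
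$n$. This proves the analogue over $k$ of a conjecture of Iizuka.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with ring of integers $\OO_k$, class group $\Cl(k)$
and class number $h(k)$. For a finite extension $K/k$ we write
$$\Cl(K/k):=\ker\bigl(\Norm_{K/k}:\Cl(K)\to\Cl(k)\bigr)$$
for the relative class group. If $H$ and $H_K$ are the Hilbert class fields of
$k$ and $K$, then the Artin map identifies $\Cl(K/k)$ with $\Gal(H_K/KH)$. In
particular this group has order $h(K)/h(k)$ when $K\cap H=k$. We denote by
$\zeta_n$ a primitive $n$-th root of unity.

Iizuka \cite{Iz1} has conjectured that the class numbers of any number of
quadratic fields with consecutive radicands can share a given prime factor. The
question makes sense over every base field, and we use the following
terminology.

\begin{definition}
A number field $k$ \emph{has long runs for $n$} if for every $m\ge1$ there are
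infinitely many tuples
$$\bigl(k(\sqrt d),\,k(\sqrt{d+1}),\,\dots,\,k(\sqrt{d+m})\bigr),\qquad d\in\OO_k,$$
of quadratic extensions $K/k$ such that each of the groups $\Cl(K/k)$ contains
an element of order $n$.
\end{definition}

We use relative class groups so that classes coming from $k$ do not count.

\begin{conjecture}[Iizuka]\label{con}
The field $\Q$ has long runs for every prime $\ell$, with the fields of a run
all real or all imaginary.
\end{conjecture}

For $\ell=2$ this follows from genus theory, see \cite[Prop.~A.1]{Iz2}. The
case $m=1$ is proved in \cite{Iz1} for $\ell=3$ and in \cite{KrPa,XiCh} for all
odd $\ell$, and pairs of real fields are studied in \cite{Iz2}. Longer tuples
have been obtained for shifts which are squares, such as $d,d+1,d+r^2$ in
\cite{ChMu} and $d,d+1,d+4,d+4p^2$ in \cite{Ho}. The survey \cite{KPM} lists
further results.

If the base field may depend on $m$, the problem is much easier. One can adjoin
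torsion points of the Jacobians of $m+1$ hyperelliptic curves and specialize
the resulting unramified covers, as in \cite{BiGi}. The difficulty is to treat
all $m$ over one field. We show that every number field containing
$\zeta_n+\zeta_n^{-1}$ has long runs for $n$. For the base field $\Q$ this
covers only the primes $2$ and $3$. We do not prove Conjecture~\ref{con} itself
for $\ell\ge5$.

The ingredients are classical. We use units of Richaud--Degert type \cite{De}.
That such units are available in many consecutive fields at once was used by
Cherubini, Fazzari, Granville, Kala and Yatsyna \cite{CFGKY} to produce large
class numbers. The passage from a unit which is a local power to an unramified
extension of a reflected field goes back to Scholz \cite{Sc}. For Kummer theory
over fields containing only $\zeta_n+\zeta_n^{-1}$ see also \cite{Ko}.

\section{The construction}

Fix $n\ge3$, write $\zeta=\zeta_n$, and let $k$ be a number field containing
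$\zeta+\zeta^{-1}$. Then $\delta:=(\zeta-\zeta^{-1})^2$ is a non-zero element
of $\OO_k$, and $k(\zeta)=k(\sqrt\delta)$. We fix any non-zero $t\in\OO_k$ with
$k(\zeta)=k(\sqrt t)$, so that $\delta t$ is a square in $k$. The result holds
for arbitrary shifts.

\begin{theorem}\label{main}
Let $A\subset\OO_k$ be finite. There are positive integers $c$ and $M$ such
that the following holds for all but $O(B^{1/2}\log B)$ of the integers
$1\le x\le B$. If
$$d:=t(Mx)^2+c,$$
then the fields $K_a:=k(\sqrt{d+a})$, $a\in A$, are distinct totally complex
quadratic extensions of $k$, and each $\Cl(K_a/k)$ has order $h(K_a)/h(k)$ and
contains an element of order $n$.

Any given field occurs among the $K_a$ for only $O(B^{1/2}\log B)$ of these
$x$. In particular $k$ has long runs for $n$.
\end{theorem}

The implied constants may depend on everything except $B$. We need Hilbert's
irreducibility theorem in the following form \cite[\S\S3.2--3.4]{Se}.

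\begin{itemize}
\item[(HI)] Let $E$ be a number field and $R$ a finite free commutative
$E[x]$-algebra such that $R\otimes_{E[x]}E(x)$ is a field. Then $R/(x-x_0)R$ is
a field for all but $O(B^{1/2}\log B)$ of the integers $1\le x_0\le B$.
\end{itemize}

Indeed, the exceptional $x_0$ lie in a thin subset of $E$. Its intersection
with $\Q$ is thin in $\Q$, and the stated bound holds for the integers in a
thin subset of $\Q$.

Let $D_n\in\Z[W]$ be the monic polynomial of degree $n$ with
$D_n(Z+Z^{-1})=Z^n+Z^{-n}$. It satisfies $D_n(2)=2$ and $D_n'(2)=n^2$.

\begin{lemma}\label{dickson}
Let $F$ be a field containing $k$ and let $s\in F$ be such that
$\delta(s^2-4)$ is a non-zero square in $F$.
\begin{enumerate}
\item If $D_n(W)-s$ is irreducible over $F$, then any of its roots generates a
cyclic extension $L/F$ of degree $n$.
\item If $D_n(W)-s$ is reducible over $F$, then $s=D_p(u)$ for some prime
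$p\mid n$ and some $u\in F$.
\item In the situation of {\rm(1)}, suppose that $F$ is a number field and
$s\in2+n^5\OO_F$. Then $L/F$ is unramified at all finite primes.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varepsilon$ and $\eta$ in an algebraic closure of $F$ with
$\varepsilon+\varepsilon^{-1}=s$ and $\eta^n=\varepsilon$. The roots of
$D_n(W)-s$ are
$$w_j:=\zeta^j\eta+\zeta^{-j}\eta^{-1},\qquad j\in\Z/n\Z.$$
They are distinct because $\varepsilon^2\ne1$. Let $\sigma$ be an automorphism
of the algebraic closure over $F$. Since $\zeta+\zeta^{-1}$ and $s$ lie in $F$,
there are $f,g\in\{\pm1\}$ and $i\in\Z/n\Z$ with
$$\sigma\zeta=\zeta^f,\qquad\sigma\varepsilon=\varepsilon^g,\qquad
\sigma\eta=\zeta^i\eta^g.$$
The element $\theta:=(\zeta-\zeta^{-1})(\varepsilon-\varepsilon^{-1})$ has
square $\delta(s^2-4)$, so it lies in $F^\times$. As $\sigma\theta=fg\,\theta$,
we get $fg=1$, and therefore
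$$\sigma w_j=w_{g(fj+i)}=w_{j+gi}.$$
Thus the Galois group of $D_n(W)-s$ is a subgroup of $\Z/n\Z$ acting on the
roots by translation. It is transitive exactly when it is the whole group,
which gives (1). Otherwise it lies in $p\Z/n\Z$ for some prime $p\mid n$. The
element $D_{n/p}(w_j)$ depends only on $j$ modulo $p$, so $u:=D_{n/p}(w_0)$
lies in $F$. Since $D_p(u)=D_n(w_0)=s$, we get (2).

For (3), note that $\varepsilon$ is a unit, being a root of $Z^2-sZ+1$. It lies
in $F(\zeta)$ because $s,\theta\in F$. Hence $F(\zeta,\eta)/F$ is unramified at
all finite primes not dividing $n$, and so is its subextension $L/F$. Now let
$\PP$ be a prime of $F$ dividing $n$, with valuation $v$. Then
$$v(D_n(2)-s)\ge5v(n)>4v(n)=2v(D_n'(2)).$$
By Hensel's lemma $D_n(W)-s$ has a root in $F_\PP$. Since $L/F$ is Galois and
generated by any root, $\PP$ splits completely in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
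Let $H$ be the Hilbert class field of $k$. Applying (HI) to the polynomials
$Z^2-(x+a)$, we find a positive integer $c$ such that none of the numbers
$c+a$, $a\in A$, is a square in $H$. In particular they are non-zero. Put
\begin{equation}\label{M}
M:=n^3\prod_{a\in A}|\Norm_{k/\Q}(c+a)|,\qquad X:=Mx.
\end{equation}
Since $A$ is finite, we may treat one $a\in A$ at a time. We write
$$b:=c+a,\qquad y^2=d+a=tX^2+b,\qquad s:=2+\frac{4tX^2}{b}.$$
Then
\begin{equation}\label{ident}
s+2=\frac{4y^2}{b},\qquad
\delta(s^2-4)=\delta t\Bigl(\frac{4Xy}{b}\Bigr)^2.
\end{equation}
So Lemma~\ref{dickson} applies to every field containing $k$, $x$ and $y$,
provided that $xy\ne0$.

First let $x$ be an indeterminate and $F:=H(x,y)$. This is the function field
of a smooth conic over $H$, so $H$ is algebraically closed in $F$. We claim
that $D_n(W)-s$ is irreducible over $F$. If not, then $s=D_p(u)$ with $u\in F$
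and $p$ prime, and every pole of $s$ has order divisible by $p$. The function
$x$ has simple poles at the two geometric points at infinity of the conic, so
$s$ has poles of order $2$. Hence $p=2$ and $u^2=s+2$. By \eqref{ident} the
number $b$ is then a square in $F$, and therefore in $H$. This contradicts the
choice of $c$.

We can now apply (HI) to the algebra
$$H[x][y,W]\big/\bigl(y^2-tM^2x^2-b,\ D_n(W)-s\bigr),$$
which is free of rank $2n$. For all but $O(B^{1/2}\log B)$ of the integers
$1\le x\le B$, the field $K:=K_a=k(y)$ satisfies $[KH:H]=2$, and $D_n(W)-s$ is
irreducible over $KH$. Since $k(\sqrt t)=k(\zeta)$ is totally complex, $t$ is
negative at every real place of $k$. After discarding finitely many more $x$ we
may therefore assume that $K$ is totally complex.

Fix such an $x$. Then $K/k$ is quadratic with $K\cap H=k$, so $\Cl(K/k)$ has
order $h(K)/h(k)$. As $b$ divides its norm, \eqref{M} shows that
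$s\in2+n^6\OO_k$. By Lemma~\ref{dickson}, a root of $D_n(W)-s$ generates a
cyclic extension $L/K$ of degree $n$ which is unramified at all finite primes.
There are no real places, so $L\subseteq H_K$. Moreover $[LH:KH]=n$, because
the polynomial remains irreducible over $KH$. We obtain a surjection
$$\Cl(K/k)\cong\Gal(H_K/KH)\longrightarrow\Gal(LH/KH)\cong\Z/n\Z.$$
Hence $\Cl(K/k)$ contains an element of order $n$.

Finally, for $a\ne a'$ in $A$ and any fixed $\beta\in k^\times$, the
polynomials $(d+a)(d+a')$ and $\beta(d+a)$ in $k[x]$ are separable and
non-constant. By (HI) their values are squares in $k$ for only
$O(B^{1/2}\log B)$ of the integers $1\le x\le B$. Outside these exceptions we
have $K_a\ne K_{a'}$ and $K_a\ne k(\sqrt\beta)$. Taking $A=\{0,1,\dots,m\}$, we
get infinitely many different runs.
\end{proof}

If $t$ can be chosen in $\Z$, then $d$ is a rational integer. We may take $t=1$
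when $\zeta\in k$. We may take $t=-\ell$ when $k=\Q(\zeta+\zeta^{-1})$ and $n$
has a prime factor $\ell\equiv3\bmod4$, since $\sqrt{-\ell}$ then lies in
$\Q(\zeta)$ and is not real. This gives the following.

\begin{corollary}
Let $n\ge3$ and $m\ge1$. Suppose that $k=\Q(\zeta_n)$, or that
$k=\Q(\zeta_n+\zeta_n^{-1})$ and $n$ has a prime factor $\ell\equiv3\bmod4$.
For large $Y$ there are $\gg Y^{1/2}$ integers $d\in\Z$ with $|d|\le Y$ such
that
$$n\ \Big|\ \frac{h\bigl(k(\sqrt{d+i})\bigr)}{h(k)}\qquad\text{for all }0\le i\le m.$$
\end{corollary}

For $n=3$ the second case is Conjecture~\ref{con} for $\ell=3$, with imaginary
fields.

The argument is not restricted to quadratic extensions. With more roots of
unity in the base field it gives runs in higher degree, and subgroups of larger
rank.

\begin{theorem}
Let $e\ge2$ and $n\ge3$ be coprime, let $k$ be a number field containing
$\zeta_{en}$, and let $A\subset\OO_k$ be finite. There are positive integers
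$c$ and $M$ such that the following holds for all but $O(B^{1/2}\log B)$ of the
integers $1\le x\le B$. If $d:=(Mx)^e+c$, then for every $a\in A$ the field
$K:=k(\sqrt[e]{d+a})$ is cyclic of degree $e$ over $k$, and $\Cl(K/k)$ contains
a subgroup isomorphic to $(\Z/n\Z)^{e-1}$.
\end{theorem}

\begin{proof}
Choose $c$ with $-c\notin A$, and define $M$ and $X$ by \eqref{M}. Fix
$a\in A$ and put $b:=c+a$, $y^e=X^e+b$ and
$$u_j:=\frac{y-\zeta_e^{\,j}X}{y-X},\qquad1\le j\le e-1.$$

First let $x$ be an indeterminate. The line $y=\zeta_e^{\,j}X$ meets the smooth
projective curve $y^e=X^e+bZ^e$ in a single point $P_j$, with multiplicity $e$,
and the points $P_0,\dots,P_{e-1}$ are distinct. So $u_j$ has divisor
$e(P_j-P_0)$. As $e$ is prime to $n$, the $u_j$ generate a group
$(\Z/n\Z)^{e-1}$ modulo $n$-th powers in $H(x,y)$, where $H$ is again the
Hilbert class field of $k$. By Kummer theory and (HI), for all but
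$O(B^{1/2}\log B)$ of the integers $1\le x\le B$ the fields $K=k(y)$ and
$L:=K(u_1^{1/n},\dots,u_{e-1}^{1/n})$ satisfy
$$[KH:H]=e,\qquad\Gal(LH/KH)\cong(\Z/n\Z)^{e-1}.$$

It remains to show that the abelian extension $L/K$ is unramified. The field
$K$ has no real places. Let $\PP$ be a finite prime of $K$, with valuation $v$.
The numbers $y-\zeta_e^{\,j}X$, $0\le j<e$, are integral with product $b$. So
if $\PP\nmid bn$, then all $u_j$ are units at $\PP$, and $\PP$ is unramified in
$L$. If $\PP\mid bn$, then $v(X)\ge3v(n)+v(b)$. Hence $v(X^e)>v(b)$, so that
$v(y)=v(b)/e$ and
$$v(X/y)\ge3v(n)+(1-1/e)\,v(b)>2v(n).$$
It follows that $v(u_j-1)>2v(n)$. By Hensel's lemma each $u_j$ is an $n$-th
power in $K_\PP$, and $\PP$ splits completely in $L$. Therefore
$L\subseteq H_K$, and $(\Z/n\Z)^{e-1}$ is a quotient of the finite abelian
group $\Cl(K/k)$. It is then also isomorphic to a subgroup.
\end{proof}

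We close by pointing out where the hypothesis on $k$ is needed in
Theorem~\ref{main}. For odd $n$, the extension $L/K$ is a specialization of a
cyclic cover of the conic $y^2=tX^2+b$ which is totally ramified at the points
at infinity. The residue field of a totally ramified point of a cyclic cover of
degree $n$ contains $\zeta_n$, and here this residue field has degree at most
$2$ over $k$. So this construction cannot work for $k=\Q$ and a prime
$\ell\ge5$.

\end{document}
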